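\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\done}{\hfill $\Box$ }
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Monomial Bent Functions of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Five classes of monomial bent functions over $\F_{2^n}$ are known, and it is open whether there are others. In 2008, Charpin and Kyureghyan classified the cubic ones which are affine on the cosets of the subfield $\F_{2^{n/2}}$. Without such an assumption, the question has remained open in every degree greater than two.

This paper treats the monomials of bounded degree, with no assumption on the coefficient or on the greatest common divisor of the exponent and $2^n-1$. We prove that: 1) for every $w$, the number of inequivalent non-quadratic bent exponents of Hamming weight at most $w$ is bounded independently of $n$, and the ones in their binary expansions lie within a bounded distance of a regular polygon with boundedly many vertices; 2) for all sufficiently large $n$, the exponents of Leander and of Canteaut, Charpin and Kyureghyan are the only cubic bent exponents. The proofs turn the $2$-adic divisibility of the Walsh transform into packing and covering problems in abelian groups.
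\end{abstract}

{\bf Key Words. }Bent function, monomial, algebraic degree, Stickelberger's theorem, packing, covering.

%===========================================================================
\section{Introduction}\label{sec_intro}

A Boolean function is bent if it is as far as possible from all affine functions. These functions go back to Dillon and Rothaus \cite{Dillon74,Rothaus76}, and they are used in cryptography, coding theory and sequence design. A recent survey is \cite{PPZK26}.

Let $n=2k$, and let $Tr_1^n$ be the absolute trace of $\F_{2^n}$. The Walsh transform of $f:\F_{2^n}\to\F_2$ is
$$\widehat{f}(\lambda)=\sum_{x\in\F_{2^n}}(-1)^{f(x)+Tr_1^n(\lambda x)},$$
and $f$ is bent when all its values are $\pm2^k$. We call $d$, $0<d<2^n-1$, a {\em bent exponent} if $Tr_1^n(\alpha x^d)$ is bent for some $\alpha$. The algebraic degree of this function is the Hamming weight $\wt(d)$. Two exponents are {\em equivalent} if they lie in the same cyclotomic coset modulo $2^n-1$. Up to equivalence, the known bent exponents are the following:
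\begin{itemize}
\item[1)] Gold: $d=2^r+1$ with $n/\gcd(n,r)$ even \cite{Gold68};
\item[2)] Dillon: $d=r(2^k-1)$ with $\gcd(r,2^k+1)=1$ \cite{Dillon74};
\item[3)] Kasami: $d=2^{2r}-2^r+1$ with $\gcd(r,n)=1$ \cite{DD04,LL08};
\item[4)] Leander: $d=(2^r+1)^2$ with $n=4r$ and $r$ odd \cite{Leander06};
\item[5)] Canteaut--Charpin--Kyureghyan (CCK): $d=2^{2r}+2^r+1$ with $n=6r$ \cite{CCK08}.
\end{itemize}
The main open problem about monomial bent functions is whether this list is complete.

The last two classes are cubic, and both were first observed by computer. In 2008, Charpin and Kyureghyan proved that they are the only cubic bent monomials of Maiorana--McFarland type with respect to the subfield $\F_{2^k}$ \cite{CK08}. In the same year, Langevin and Leander expressed the bent property through Stickelberger's theorem \cite{LL08}. In 2021, Hu, Wang, Xie and Luo used this approach to determine the bent exponents divisible by $2^k+1$ \cite{HWXL21}, which answered a question of Pott {\em et al.} on the maximal number of bent components \cite{PPMB18}. In 2026, Xie, Ouyang and Zhang answered the corresponding question for binomials \cite{XOZ26}. For general $d$ the method meets a serious obstacle. A bent exponent is never prime to $2^n-1$, so several Gauss sums contribute to each coefficient of the Walsh transform, and they can cancel. The CCK class exists because of such a cancellation.

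In this paper, we control these cancellations for all exponents of bounded weight. There are two main results.
\begin{enumerate}
\item[1)] For every $w$ there is a constant $C$ with the following property. If $d$ is a bent exponent and $3\leq\wt(d)\leq w$, then, after a cyclic shift, all ones of $d$ are within distance $C$ of multiples of $n/M$, for some $M\leq C$ (Theorem \ref{thm_bounded}). There are about $n^{w-1}/w!$ inequivalent exponents of weight $w$, and it follows that only boundedly many of them are bent. Exponents of this shape do occur: $M=4$ for Leander, $M=6$ for CCK, and $M=1$ for Kasami exponents of bounded weight.
\item[2)] For all sufficiently large $n$, every cubic bent exponent is a Leander or CCK exponent (Theorem \ref{thm_cubic}). Thus the list above is complete in degree three, apart from at most finitely many exceptions.
\end{enumerate}
We do not prove that the list is complete in all degrees, and our constants are not explicit because they come from a compactness argument.

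Several ingredients have earlier sources. Divisibility of exponential sums has long been studied through digit problems \cite{HX01,MSCK04}. Proposition \ref{prop_main} is a multidimensional relative of the inequalities for Kubert's $V$-function in \cite{Katz07}, and its proof uses Dwork's splitting function \cite{Dwork62}. Obtaining packings from characters is an idea of Cantor and Gordon \cite{CG73}. The use of $L(1,\chi)\neq0$ in Lemma \ref{lem_bias} is familiar from the theory of pure Gauss sums.

Section \ref{sec_pre} collects the tools. Exponents of bounded weight are treated in Section \ref{sec_bounded}, and cubic exponents in Section \ref{sec_cubic}. Section \ref{sec_con} is the conclusion.

%===========================================================================
\section{Preliminaries}\label{sec_pre}

Throughout, $n=2k\geq4$, $N=2^n-1$, $Q=2^k$, $f(x)=Tr_1^n(\alpha x^d)$ is bent, and $t=\gcd(d,N)$. For $0\leq m\leq N$, the {\em ones} of $m$ are the positions of its nonzero binary digits, viewed in $\Z/n$, and $\wt(m)$ is their number. Other integers are first reduced modulo $N$. A nonempty sum of $l$ powers of $2$ is congruent to an integer in $[1,N]$ of weight at most $l$.

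\subsection{Bent Exponents}

\begin{lemma}[\cite{Leander06}]\label{lem_leander}
We have $t>1$, and $t$ divides $Q-1$ or $Q+1$.
\end{lemma}
Indeed, $\pm Q=\widehat f(0)\equiv1\pmod t$, and $\widehat f(0)=0$ if $t=1$.

\begin{theorem}[\cite{CK08}]\label{thm_CK}
If $\wt(d)=3$ and the bent function $f$ is affine on every additive coset of $\F_Q$, then $d$ is equivalent to a Leander or CCK exponent.
\end{theorem}

\begin{lemma}\label{lem_antipodal}
If $\wt(d)=3$ and two ones of $d$ differ by $k$, then $d$ is equivalent to a Leander or CCK exponent.
\end{lemma}
{\bf Proof. }We may assume $d=1+Q+2^i$. Replacing $x$ by $\beta x$, where $\alpha\beta^{2^i}=1$, we may assume $\alpha\in\F_Q$. Then $f(x)=Tr_1^k(\alpha x^{1+Q}(x+x^Q)^{2^i})$ is affine on the cosets of $\F_Q$, and Theorem \ref{thm_CK} applies.\done

\subsection{Gauss Sums and Stickelberger's Theorem}

Let $\mathcal O$ be the ring of integers of the unramified extension of $\Q_2$ of degree $n$, with valuation $v$ normalized by $v(2)=1$. Let $\omega:\F_{2^n}\to\mathcal O$ be the Teichm\"uller character, with $\omega(0)=0$, and put $G(j)=\sum_{x\neq0}(-1)^{Tr_1^n(x)}\omega(x)^{-j}$. Stickelberger's theorem \cite{Washington} gives $v(G(j))=\wt(j)$ for $0\leq j<N$. By Fourier inversion,
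\begin{equation}\label{eq_gauss}
(-1)^{Tr_1^n(y)}=\frac1N\sum_{j=0}^{N-1}G(j)\omega(y)^j\qquad(y\neq0).
\end{equation}

Every function $\Psi:\F_{2^n}\to\mathcal O$ has a unique expansion $\Psi(x)=\sum_{m=0}^{N}a_m\omega(x)^m$ with $a_m\in\mathcal O$. We define
$$\Delta(\Psi)=\max_{0\leq m\leq N}\big(\wt(m)-v(a_m)\big).$$
Then $\Delta(\Psi\Psi')\leq\Delta(\Psi)+\Delta(\Psi')$. Also $\Delta(\Psi+\Psi')\leq\max\{\Delta(\Psi),\Delta(\Psi')\}$, with equality when $\Delta(\Psi)\neq\Delta(\Psi')$. The next lemma is a form of the criterion in \cite{LL08}.

\begin{lemma}\label{lem_test}
Let $\Phi=(-1)^f=\sum_ma_m\omega^m$.

1) We have $\Delta(\Phi)\leq k$, and $\wt(m)-v(a_m)<k$ for $0<m<N$.

2) Suppose that $jd\not\equiv0\pmod N$, and that $\wt(j')>\wt(j)$ whenever $j'd\equiv jd$ and $j'\not\equiv j\pmod N$. Then $\wt(jd)-\wt(j)<k$.
\end{lemma}
{\bf Proof. }For $\lambda\neq0$, we have
$$\widehat f(\lambda)=-a_N+\sum_{0<m<N}a_mG(N-m)\omega(\lambda)^{-m}.$$
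The left side is always congruent to $2^k$ modulo $2^{k+1}$. Hence $v(a_N)=k$, and $v(a_m)+n-\wt(m)\geq k+1$ for $0<m<N$. Since $a_0=1$, this proves 1). By (\ref{eq_gauss}), $Na_m=\sum_{j'd\equiv m}G(j')\omega(\alpha)^{j'}$ for $0<m<N$. In the situation of 2), this gives $v(a_m)=\wt(j)$ for $m\equiv jd$, and 1) applies.\done

\begin{remark}
The uniqueness assumption in 2) matters. Theorem 2 of \cite{HWXL21} asserts that, if the minimum of $V_d(j)=\wt(j)+\wt(-jd)$ is $k$ for a bent exponent $d$, then it is attained only when $jd\equiv0$ (here multiples of $N$ have weight $0$). Its proof overlooks cancellation, and the Leander exponent $d=81$ with $n=12$ is a counterexample. If $jd\equiv0$, then $455\mid j$ and $V_d(j)=6$. Otherwise $V_d(j)\geq12-2\wt(j)$, and also $V_d(j)\geq\wt(j)+2$ because $9\mid-jd$. So the minimum is $6$. But $V_d(101)=6$, and $-101d\equiv9$. We therefore include a direct proof of the one result of \cite{HWXL21} that we need, using their choice of $j$.
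\end{remark}

\begin{lemma}[\cite{HWXL21}]\label{lem_norm}
If $Q+1$ divides $d$, then $\wt(d)=2$.
\end{lemma}
{\bf Proof. }Write $d=(Q+1)s$. Then $\gcd(s,Q-1)=1$ by Lemma \ref{lem_leander}, and $f(x)=Tr_1^k(\beta x^{(Q+1)s})$ with $\beta\in\F_Q^*$. Let $0<j<Q-1$ satisfy $js\equiv-1\pmod{Q-1}$. By (\ref{eq_gauss}) for the field $\F_Q$, the coefficient of $\omega^{N-Q-1}$ in $\Phi$ has valuation $\wt(j)$. Since $\wt(N-Q-1)=n-2$, Lemma \ref{lem_test} gives $\wt(j)\geq k-1$. So $-j$, and hence $s$, is a power of $2$ modulo $Q-1$.\done

\subsection{The Splitting Function and Carries}

The Artin--Hasse series $AH(X)=\exp(\sum_{i\geq0}X^{2^i}/2^i)=1+X+\cdots$ and its reciprocal have coefficients in $\Z_2$. By \cite{Dwork62}, there is $\pi\in\Z_2$ with $v(\pi)=1$ such that $(-1)^{Tr_1^n(y)}=\prod_{i=0}^{n-1}AH(\pi\omega(y)^{2^i})$ for all $y\in\F_{2^n}$. Thus
$$\Phi=\prod_{i\in\Z/n}\varphi_i,\qquad \varphi_i(x)=AH\big(\pi\omega(\alpha x^d)^{2^i}\big).$$
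Expanding $\varphi_i^{-1}$ as a power series, we obtain
\begin{equation}\label{eq_inverse}
\Delta(\varphi_i^{-1})\leq\max_{m\geq0}\big(\wt(d)\log_2(m+1)-m\big),
\end{equation}
and this bound depends only on $\wt(d)$.

We also use addition with carry \cite{HX01}. Suppose that $m\equiv j_1+j_2+j_3\not\equiv0\pmod N$. Let $m_p$ be the digit of $m$ at $p\in\Z/n$, and let $s_p$ be the sum of the digits of $j_1,j_2,j_3$ at $p$. Then there are integers $\kappa_p\geq0$ with
\begin{equation}\label{eq_carry}
s_p+\kappa_{p-1}=m_p+2\kappa_p,\qquad\sum_p\kappa_p=\wt(j_1)+\wt(j_2)+\wt(j_3)-\wt(m).
\end{equation}

\subsection{Dirichlet Characters}

If $\chi$ is an odd primitive Dirichlet character modulo $m$, then
\begin{equation}\label{eq_bernoulli}
\sum_{0<a<m}\chi(a)a\neq0,
\end{equation}
because $L(1,\overline\chi)\neq0$ \cite{Washington}.

\begin{theorem}[\cite{Chevalley51}]\label{thm_chevalley}
Let $U$ be a finitely generated subgroup of $\Q^*$, and let $l,b\geq1$. There is a modulus $m$, prime to $b$, such that every element of $U$ congruent to $1$ modulo $m$ is the $l$-th power of an element of $U$.
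\end{theorem}

Consequently, every character of $U$ of finite order agrees on $U$ with a primitive Dirichlet character whose conductor is prime to any prescribed integer.

\subsection{Packings and Coverings}

Let $D$ be a finite subset of an abelian group $H$. A set $S\subseteq H$ is a {\em covering} if $S+D=H$. It is a {\em packing} if the translates $s+D$, $s\in S$, are pairwise disjoint. A set or a function is {\em periodic} if it is invariant under a subgroup of finite index. It then has a density or a mean.

Let $|D|=3$, and let $\chi:H\to\R/\Z$ be a character of finite order. The three points of $\chi(D)$ cut the circle into three {\em arcs} of total length $1$. If $x$ is the greatest length, then $\chi^{-1}([0,x))$ is a covering of density $x$. If $x$ is the smallest length, then it is a packing of density $x$.

\begin{lemma}\label{lem_infinite}
Let $D=\{e_1,e_2,e_3\}$ be a set of three elements whose differences generate an infinite group $H$. Suppose that no difference has order $2$.

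1) There is a character of $H$ of finite order whose arcs are all shorter than $1/2$.

2) There is a character of $H$ whose arcs are all longer than $1/4$, unless some difference has order $4$ or $D$ is a translate of a set $\{0,u,3u\}$.
\end{lemma}
{\bf Proof. }The relations $\sum a_ie_i=0$ with $\sum a_i=0$ form a group of rank at most one. After reordering, it is generated by $(p,q,-p-q)$ with $p\geq q\geq0$. The characters of $H$ correspond to the triples $(0,y_2,y_3)$ with $qy_2-(p+q)y_3\in\Z$. The triple $(0,1/3,2/3)$ is admissible when $p\equiv q\pmod3$, and it then proves both parts. The pairs $(p,q)=(1,0),(2,0)$ are excluded by the assumptions.

The arcs are shorter than $1/2$ when $(y_2,y_3)$ is in the open triangle with vertices $(0,\frac12),(\frac12,\frac12),(\frac12,1)$. On this triangle, $qy_2-(p+q)y_3$ ranges over an open interval of length $(p+q)/2$, which contains an integer if $p+q\geq3$. Characters of finite order are dense, so 1) follows.

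The arcs are longer than $1/4$ in the open triangle with vertices $(\frac14,\frac12),(\frac14,\frac34),(\frac12,\frac34)$. Now the interval has length $(p+q)/4$, which suffices if $p+q\geq5$. For $(p,q)=(3,1)$ we take $(0,2/7,4/7)$. The remaining pairs $(4,0)$ and $(2,1)$ are the two exceptions.\done

\begin{lemma}\label{lem_finite}
Let $D=\{0,A,B\}$ be a set of three elements which generates a cyclic group $H$ of order $M$. Suppose that no difference has order $2$. Then there is a covering of size less than $M/2$, or a packing of size at least $M/4$.
\end{lemma}
{\bf Proof. }There are two cases.

1) $M$ is odd. In a $3$-uniform hypergraph with $a$ vertices and $b$ edges, some set of at most $(a+b)/4$ vertices meets every edge \cite{CM92}. Applied to the edges $z-D$, $z\in H$, this gives a covering of size at most $M/2$. Since $M$ is odd, the inequality is strict.

2) $M$ is even. After a translation, we may assume $A\in2H$ and $B\notin2H$. Let $m\geq3$ be the order of $A$. Then $H/\langle A\rangle$ has even order $2l$, and $2lB=uA$ for some $u$.

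If $m$ is even, then $\{2iA+2jB: 0\leq i<m/2,\ 0\leq j<l\}$ is a packing of size $M/4$.

If $m$ is odd, put $\chi(A)=x=(m-1)/(2m)$. We may take for $\chi(B)$ any $y$ with $2ly\equiv ux\pmod1$, and all arcs are shorter than $1/2$ if $1/2<y<1/2+x$. If $l\geq2$, such a $y$ exists because $1/(2l)<x$. If $l=1$, it exists unless $ux\equiv0$ or $-1/m\pmod 1$, that is, unless $u\equiv0$ or $2\pmod m$. These two values would give $2B=0$ or $2(B-A)=0$.\done

%===========================================================================
\section{Bent Exponents of Bounded Weight}\label{sec_bounded}

Consider a sequence of bent functions $Tr_1^n(\alpha x^d)$ with $n\to\infty$ and with $\wt(d)=w\geq3$ fixed. We may write $d=2^{e_1}+\cdots+2^{e_w}$ with $e_1=0$. We first attach a limit to this sequence.

Map the standard basis of $\Z^{w+1}$ to $1,k,e_2,\ldots,e_w\in\Z/n$. After passing to a subsequence, each vector lies in the kernel for all large $n$, or lies outside it for all large $n$. Let $\Gamma$ be the quotient of $\Z^{w+1}$ by the vectors of the first kind. For large $n$ we obtain a surjection $\iota:\Gamma\to\Z/n$, and $\iota$ is eventually injective on any fixed finite set. Let $\tau,h\in\Gamma$ be the generators corresponding to $1$ and $k$. Let $\mathcal D\subseteq\Gamma$ be the set of $w$ elements corresponding to the ones of $d$. Then $\tau$ has infinite order and $h$ has order $2$. Put
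$$\Lambda=\Gamma/\langle\tau\rangle,\qquad D=\mbox{the image of $\mathcal D$ in $\Lambda$}.$$
We call the cosets of $\langle\tau\rangle$ {\em lanes}. Our goal is to prove that $\Lambda$ is finite.

Let $T$ be the torsion subgroup of $\Lambda$. If $\gamma$ lifts an element of $T$, then $\iota(\gamma)$ is within a bounded distance of a multiple of $n/|T|$, and this multiple is zero in $\R/n\Z$ only when $\gamma\in\langle\tau\rangle$. Hence $T$ is cyclic, and $h$ is the only element of order $2$ in $\Lambda$. A {\em layer} is a nonempty intersection of $D$ with a coset of $T$. If $\Lambda$ is infinite, there are at least two layers.

We write the group ring of $\Gamma$ with symbols $X^\gamma$, and put
$$R=\Z[\Gamma]/(X^\tau-2),\qquad\delta=\sum_{\varepsilon\in\mathcal D}X^\varepsilon\in R.$$
The ring $R$ is the direct sum of one copy of $\Z[1/2]$ for each lane. An element $u$ with nonnegative coefficients has a unique binary expansion $\sum_{\gamma\in U}X^\gamma$, and we put $\wt(u)=|U|$. The rule $X^\gamma\mapsto2^{\iota(\gamma)}$ gives a homomorphism $R\to\Z/N$ which sends $\delta$ to $d$. By comparing binary expansions, we see that a fixed nonzero element has a nonzero image for large $n$.

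Choose a homomorphism $\ell:\Gamma\to\R$ with $\ell(\tau)=1$. Sending $X^\gamma$ to $2^{\ell(\gamma)}$ times the lane of $\gamma$ identifies $R\otimes\R$ with $\R[\Lambda]$, and it preserves the signs of coefficients. In $\R[\Lambda]$, the element $\delta$ has support $D$ and positive coefficients $c_e$. Let
$$\mathcal A=\{a\in\R[\Lambda]:\delta a=0\}.$$
Let $\mathcal Z$ be the set of complex characters $\xi$ of $T$ such that $\sum_{e\in D'}c_e\xi(e-e')=0$ for every layer $D'$, where $e'\in D'$. The ring $\mathbb C[\Lambda]$ is a product of Laurent polynomial rings, one for each $\xi$. Therefore
\begin{equation}\label{eq_ann}
a\in\mathcal A\iff\sum_{z\in T}a(\lambda+z)\xi(z)=0\ \mbox{ for all $\lambda\in\Lambda$ and all $\xi\notin\mathcal Z$}.
\end{equation}
We call $\xi$ {\em even} if $\xi(h)=1$, and {\em odd} if $\xi(h)=-1$.

\begin{lemma}\label{lem_parity}
The characters in $\mathcal Z$ are all even or all odd. Moreover, some odd character is not in $\mathcal Z$.
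\end{lemma}
{\bf Proof. }If $\mathcal Z$ contains an even character, then the equations $\delta a=0$ and $X^ha=a$ have a nonzero real solution. They are rational linear equations, so they have a nonzero solution in $R$. Its image in $\Z/N$ is nonzero, and is killed by $d$ and by $Q-1$. Hence $\gcd(d,Q-1)>1$. In the same way, an odd character in $\mathcal Z$ gives $\gcd(d,Q+1)>1$. By Lemma \ref{lem_leander}, these cannot both hold.

If $\mathcal Z$ contains all odd characters, then $\delta(X^h-1)=0$, so $Q+1$ divides $d$. This contradicts Lemma \ref{lem_norm}, because $w\geq3$.\done

\begin{definition}
A set $S\subseteq\Lambda$ is {\em rigid} if $a=0$ is the only element of $\mathcal A$ with $a(\lambda)\geq0$ for all $\lambda\notin S$.
\end{definition}

Subsets of rigid sets are rigid, and every set is rigid when $\mathcal A=0$. Rigidity is the property which prevents cancellation in the following proposition.

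\begin{proposition}\label{prop_main}
Let $b:\Gamma\to\{0,1\}$ be periodic, and put
$$\theta(\gamma)=\sum_{i\geq1}2^{-i}b(\gamma-i\tau),\qquad\Theta(\gamma)=\sum_{\varepsilon\in\mathcal D}\theta(\gamma-\varepsilon).$$
Suppose that $\Theta$ takes integer values, and that the image in $\Lambda$ of the support of $b$ is rigid. Then
$$\mathrm{density}\{\Theta>0\}-\mathrm{mean}(\theta)\leq1/2.$$
In particular, every periodic rigid set $S$ with $S+D=\Lambda$ has density at least $1/2$.
\end{proposition}
{\bf Proof. }The last statement is the case where $b$ is the indicator function of the lanes in $S$. Let $\kappa$ be the left side of the inequality. Note that $\theta$ and $b$ have the same mean. By periodicity, each of $\theta$ and $\Theta$ is either positive or zero on a whole lane.

Write $\Lambda=\Z^\rho\oplus T$. Fix lifts $\gamma_1,\ldots,\gamma_\rho\in\Gamma$ of a basis of $\Z^\rho$, and a lift of each element of $T$. Every element of $\Gamma$ is uniquely one of the latter lifts plus $z_0\tau+z_1\gamma_1+\cdots+z_\rho\gamma_\rho$. Adding a fixed element changes the coordinates $z_i$ by a bounded amount. Let $L$ be large and $s=\lceil\sqrt L\rceil$. Define the box $E$ by $0\leq z_i<L$ for all $i$, and its core $E_0$ by $s\leq z_i<L-s$ for all $i$. Put
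$$u=\sum_{\gamma\in E_0}b(\gamma)X^\gamma.$$
We write $o_L(1)$ for a quantity which is independent of $n$ and tends to $0$ as $L\to\infty$. The proof has four steps.

1) {\em We have $\wt(\delta u)-\wt(u)\geq(\kappa-o_L(1))|E|$.} Take a lane through the core on which $\Theta>0$, and which is not within a bounded distance of the sides of the core. Let $\gamma$ be its point with $z_0=0$. The component of $\delta u$ in this lane is $X^\gamma$ times the integer
$$\sum_{\varepsilon\in\mathcal D}\ \sum_{p_\varepsilon\leq i<q_\varepsilon}2^ib(\gamma-\varepsilon+i\tau)=\sum_\varepsilon2^{q_\varepsilon}\theta(\gamma-\varepsilon+q_\varepsilon\tau)-\sum_\varepsilon2^{p_\varepsilon}\theta(\gamma-\varepsilon+p_\varepsilon\tau),$$
where $p_\varepsilon=s+O(1)$ and $q_\varepsilon=L-s+O(1)$. Let $q=\min q_\varepsilon$. The first sum on the right differs from $2^q\Theta(\gamma+q\tau)$ by a multiple of $2^q$, so it is itself a multiple of $2^q$. The second sum is positive and at most $2^{s+O(1)}$. Hence the difference has at least $L-2s-O(1)$ ones. Summing over the lanes proves the claim.

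2) {\em For fixed $L$, there are $(1-o(1))n/|E|$ disjoint translates of $E$ on whose union $\iota$ is injective.} For large $n$, the kernel of $\iota$ embeds as a lattice in $\Gamma\otimes\R$, and the length of its shortest nonzero vector tends to infinity. The map $\iota$ is injective on the elements of $\Gamma$ lying over the interior of the Voronoi cell of this lattice. The cell is convex and contains a ball whose radius tends to infinity. So there are $(1-o(1))n$ such elements, and only $o(n)$ of them are within a bounded distance of the boundary. The translates of $E$ by $\langle L\tau,L\gamma_1,\ldots,L\gamma_\rho\rangle$ partition $\Gamma$, and we keep those lying over the interior of the cell.

Let $I\subseteq\Z/n$ be the image of the union of their cores, and put $\Psi=\prod_{i\in I}\varphi_i$. Then $\Psi=\Phi\prod_{i\notin I}\varphi_i^{-1}$. By Lemma \ref{lem_test} and (\ref{eq_inverse}),
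\begin{equation}\label{eq_upper}
\Delta(\Psi)\leq n/2+o_L(1)n+o(n).
\end{equation}

3) {\em The factor of one box.} For a translate $\gamma_0+E$, expand the product of the $\varphi_i$ over its core. The terms are indexed by the functions $\mu:E_0\to\Z_{\geq0}$, which we also regard as elements of $R$. Put $|\mu|=\sum_\gamma\mu(\gamma)$. The term of $\mu$ is a constant times $\omega(x)^m$, where $m$ is the image of $X^{\gamma_0}\delta\mu$. The constant has valuation at least $|\mu|$, with equality if $\mu$ takes only the values $0$ and $1$. Let $P$ be the sum of the terms with $|\mu|\leq L^{\rho+2}$, and let $P'$ be the sum of the other terms.

For a term of $P'$, we have $\wt(\delta\mu)\leq w|E|\log_2(2|\mu|)<|\mu|$ when $L$ is large. Hence $\Delta(P')<0$. For a term of $P$, carries travel only $O(\log L)$ positions, so the binary expansion of $\delta\mu$ lies in $E$. Thus all exponents of $P$ have their ones in $\iota(\gamma_0+E)$, and two terms of $P$ have the same exponent only if their elements $\delta\mu$ are equal in $R$. The constant term of $P$ is $1$, so $\Delta(P)\geq0$.

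Suppose that $\delta\mu=\delta u$. Then $\mu-u\in\mathcal A$, and $\mu-u$ is nonnegative on all lanes where $b$ vanishes. By rigidity, $\mu=u$ in $R$. Hence $|\mu|>\wt(u)$, unless $\mu$ is the binary expansion of $u$. So the corresponding coefficient of $P$ has valuation exactly $\wt(u)$, and
$$\Delta(P)\geq\wt(\delta u)-\wt(u).$$

4) {\em The product over all boxes.} We have $\Psi=\prod(P+P')$. Exponents from different factors $P$ have disjoint sets of ones, so $\Delta(\prod P)=\sum\Delta(P)$. Every product containing a factor $P'$ has a smaller value of $\Delta$, because $\Delta(P')<0\leq\Delta(P)$. Therefore
$$\Delta(\Psi)=\sum\Delta(P)\geq(1-o(1))(\kappa-o_L(1))n.$$
Compare this with (\ref{eq_upper}). Letting $n\to\infty$ and then $L\to\infty$, we get $\kappa\leq1/2$.\done

\begin{lemma}\label{lem_zero}
If $\Lambda$ is infinite, then $\mathcal A=0$.
\end{lemma}
{\bf Proof. }Suppose that $\mathcal A\neq0$. Then $\mathcal Z$ is nonempty, so every layer has at least two points. Call a character $\xi$ of $T$ {\em admissible} if it is odd and not in $\mathcal Z$. Such characters exist by Lemma \ref{lem_parity}.

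Let $\chi$ be a character of $\Lambda$ of finite order which extends an admissible $\xi$. Choose $c\in\mathbb C$ such that $\mathrm{Re}(c\chi(\lambda))$ never vanishes, and put
$$\Omega=\{\lambda\in\Lambda:\mathrm{Re}(c\chi(\lambda))>0\}.$$
Then $\Omega+h$ is the complement of $\Omega$. We show that $\Omega$ is rigid. Let $a\in\mathcal A$ be nonnegative outside $\Omega$. If $\mathcal Z$ consists of even characters, then $a(\lambda+h)=a(\lambda)$, so $a\geq0$ everywhere, and $\delta a=0$ forces $a=0$. If $\mathcal Z$ consists of odd characters, then $a(\lambda+h)=-a(\lambda)$, so $a(\lambda)\mathrm{Re}(c\chi(\lambda))\leq0$ everywhere. The sum of these numbers is zero by (\ref{eq_ann}), so again $a=0$.

We claim that, for distinct $e_0,e_1,e_2,e_3\in D$,
\begin{equation}\label{eq_phase}
\chi(e_0)=-\chi(e_1)\ \Longrightarrow\ \chi(e_2)=\chi(e_3).
\end{equation}
Suppose not, and let $m(\lambda)$ be the number of $e\in D$ with $\lambda-e\in\Omega$. Exactly one of $\lambda-e_0$ and $\lambda-e_1$ lies in $\Omega$, so $m(\lambda)\geq1$. Since $m(\lambda)+m(\lambda+h)=|D|\geq4$, at most one of these two values is $1$. A half circle of roots of unity is not invariant under a nontrivial rotation. So, for some $\lambda$, exactly one of $\lambda-e_2$ and $\lambda-e_3$ lies in $\Omega$, and then both values are at least $2$. Hence $\{m=1\}$ has density less than $1/2$, which is the density of $\Omega$. It follows that, for some $\lambda_0\in\Omega$, we have $m\geq2$ on all of $\lambda_0+D$. Choose a subgroup $\Lambda'\subseteq\ker\chi$ of finite index with $\Lambda'\cap(D-D)=\{0\}$. Then $\Omega\setminus(\lambda_0+\Lambda')$ is a rigid covering of density less than $1/2$. This contradicts Proposition \ref{prop_main}, and (\ref{eq_phase}) is proved.

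If $e_0$ and $e_1$ lie in different layers, then every admissible $\xi$ has an extension $\chi$ of finite order with $\chi(e_0)=-\chi(e_1)$. There are two cases.

1) There are at least three layers. Choose a homomorphism $p:\Lambda\to\Z$ which separates the layers. Take $e_0,e_3$ in the lowest layer, $e_1$ in the highest, and $e_2$ in another one. Multiply $\chi$ by the character $\lambda\mapsto\zeta^{p(\lambda)}$, where $\zeta$ is a root of unity of order $p(e_1-e_0)$. This preserves $\xi$ and $\chi(e_1-e_0)$, but it changes $\chi(e_2-e_3)$. One of the two characters contradicts (\ref{eq_phase}).

2) There are two layers $D_0$ and $D_1$. By (\ref{eq_phase}), we have $\xi(a)=-\xi(a')$ for every admissible $\xi$ and all nonzero differences $a$ of $D_0$ and $a'$ of $D_1$. Replacing $a$ by $-a$ shows that these values are $\pm1$. Hence $\xi$ is trivial on the differences of one layer, while the other layer has exactly two points and $\xi$ is $-1$ on their difference. A character in $\mathcal Z$ is also $-1$ on the difference of any layer with two points. Note that the odd characters generate the dual of $T$. There are two subcases.

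(1) Both layers have two points, with differences $a$ and $a'$. Every odd character is $\pm1$ on $a$ and $a'$. Hence $2a=2a'=0$, so $a=a'=h$. This contradicts $\xi(a)=-\xi(a')$.

(2) One layer, say $D_0$, has at least three points. Let $K$ be the group generated by its differences. Every admissible character is trivial on $K$, so $h\notin K$, and $|K|$ is odd and at least $3$. The layer $D_1$ has two points, and every odd character is $-1$ on their difference. So this difference is $h$, and $\mathcal Z$ consists of odd characters. A character which is trivial on $K$ does not annihilate $D_0$. Thus $\mathcal Z$ is exactly the set of odd characters which are nontrivial on $K$. It follows that every nontrivial character of $K$ annihilates $D_0$, so $D_0$ is a full coset of $K$. By (\ref{eq_ann}), every $a\in\mathcal A$ satisfies $a(\lambda+h)=-a(\lambda)$ and has sum zero on each coset of $K$.

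Let $S$ be a periodic set consisting of one pair $\{\lambda,\lambda+h\}$ from each coset of $K\oplus\langle h\rangle$. Then $S$ meets each coset of $K$ once, so $S+D_0=\Lambda$, and $S$ has density $1/|K|\leq1/3$. If $a\in\mathcal A$ is nonnegative outside $S$, then it vanishes outside $S$ because $S+h=S$. It then vanishes everywhere because its sums on the cosets of $K$ are zero. So $S$ is rigid, which contradicts Proposition \ref{prop_main}.\done

\begin{lemma}\label{lem_bias}
Suppose that $\mathcal A=0$. Let $m>1$ be odd, and let $\mu:\Gamma\to(\Z/m)^*$ be a homomorphism with $\mu(\tau)=2$ and $\sum_{\varepsilon\in\mathcal D}\mu(\varepsilon)=0$. Then no odd primitive Dirichlet character modulo $m$ is trivial on $\mu(\Gamma)$.
\end{lemma}
{\bf Proof. }For $a\in(\Z/m)^*$, let $\theta_a(\gamma)$ be the fractional part of $a\mu(\gamma)^{-1}/m$. Then $\theta_a(\gamma-\tau)\equiv2\theta_a(\gamma)\pmod1$, so $\theta_a$ arises from a periodic $b$ as in Proposition \ref{prop_main}. The corresponding $\Theta$ takes positive integer values. Hence $\theta_a$ has mean at least $1/2$. Since $\theta_a+\theta_{-a}=1$, the mean is exactly $1/2$. Thus the residues in every coset of $\mu(\Gamma)$ have average $m/2$. If a nontrivial character $\chi$ is trivial on $\mu(\Gamma)$, it follows that $\sum_a\chi(a)a=0$. Now apply (\ref{eq_bernoulli}).\done

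\begin{proposition}\label{prop_finite}
The group $\Lambda$ is finite.
\end{proposition}
{\bf Proof. }Suppose that $\Lambda$ is infinite. By Lemma \ref{lem_zero}, every set is rigid.

Assume first that $D$ has at least three classes modulo $h$. Then it contains three points, not all in one layer, no two of which differ by $h$. Extend the character of Lemma \ref{lem_infinite}, part 1), to a character of $\Lambda$ of finite order. It gives a covering of density less than $1/2$, contrary to Proposition \ref{prop_main}.

Hence $D\subseteq\{0,h,x,x+h\}$, where $x$ has infinite order. If $|D|=4$, then $\langle2x\rangle$ is a covering of density $1/4$, which is again impossible. So, after translating $\mathcal D$ and lifting $x$ to $\Gamma$, we have
$$\Gamma=\langle\tau\rangle\oplus\langle h\rangle\oplus\langle x\rangle,\qquad\delta=c_0+c_1X^h+c_2X^x,$$
where $c_i\in\Z[1/2]$, $c_0,c_2>0$ and $c_1\geq0$. Put $y=(c_0+c_1)/c_2$ and $z=(c_0-c_1)/c_2$. All conductors below are chosen odd and prime to the numerators of the nonzero numbers among $c_2$ and $c_0\pm c_1$. There are four cases.

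1) $y$ is not a power of $2$. By Theorem \ref{thm_chevalley}, there is a primitive character $\chi$ with $\chi(-1)=\chi(y)=-1$ and $\chi(2)=1$. Modulo its conductor, put $\mu(\tau)=2$, $\mu(h)=1$ and $\mu(x)=-y$. This contradicts Lemma \ref{lem_bias}.

2) $c_1\neq0$ and $c_1\neq c_0$. Then $0<|z|<y$, so the free abelian group $\langle2,y,|z|\rangle$ has a character $\psi$ of finite order with $\psi(y/|z|)=-1$. By Theorem \ref{thm_chevalley}, there are primitive characters $\chi_1$ and $\chi_2$, with coprime conductors $m_1$ and $m_2$, such that $\chi_1$ is odd and agrees with $\psi$, while $\chi_2$ is even and agrees with $\psi^{-1}$. In $(\Z/m_1)^*\times(\Z/m_2)^*$, put
$$\mu(\tau)=(2,2),\qquad\mu(h)=(1,-1),\qquad\mu(x)=(-y,-z).$$
Then $\mu$ annihilates $\delta$, and the odd primitive character $\chi_1\chi_2$ is trivial on $\mu(\Gamma)$. This contradicts Lemma \ref{lem_bias}.

In the two remaining cases, $c_1\in\{0,c_0\}$, and $c_0$ and $c_2$ have the same odd part $c$.

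3) $c>1$. For $a=\pm1$, define $\theta(i\tau+lh+jx)$ to be $0$ if $j$ is odd, and the fractional part of $(a2^{-i}\bmod c)/c$ if $j$ is even. Then $\Theta$ takes positive integer values. For one choice of $a$, the mean of $\theta$ is at most $1/4$. This contradicts Proposition \ref{prop_main}.

4) $c=1$. Since $w\geq3$, we have $c_1=c_0$. So $w=3$, and two ones of $d$ differ by $k$. By Lemma \ref{lem_antipodal}, $d$ is equivalent to a Leander or CCK exponent. Then $12\iota(x)$ is bounded modulo $n$, so $x$ has finite order in $\Lambda$. This is a contradiction.\done

\begin{theorem}\label{thm_bounded}
For every $w\geq3$ there is a constant $C$ with the following property. Let $n$ be even, and let $d$ be a bent exponent over $\F_{2^n}$ with $3\leq\wt(d)\leq w$. Then there is an integer $1\leq M\leq C$ such that the difference of any two ones of $d$ is within distance $C$ of a multiple of $n/M$.

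In particular, the number of inequivalent non-quadratic bent exponents of weight at most $w$ is bounded independently of $n$.
\end{theorem}
{\bf Proof. }Otherwise there is a counterexample for each $C=1,2,\ldots$. Its dimension exceeds $C$, since $M=n$ would work if $n\leq C$. Pass to a subsequence of constant weight which has a limit as above. By Proposition \ref{prop_finite}, $M=|\Lambda|$ is finite. So $M(\varepsilon-\varepsilon')$ is a fixed multiple of $\tau$ for all $\varepsilon,\varepsilon'\in\mathcal D$. Applying $\iota$ gives a contradiction for large $C$.

For the last statement, shift $d$ so that it has a one at position $0$. For each $M\leq C$, there are at most $M(2C+1)$ possible positions for each of the other ones.\done

%===========================================================================
\section{Cubic Monomial Bent Functions}\label{sec_cubic}

Let $d=1+2^A+2^B$ have weight $3$. In this section we write $D=\{0,A,B\}\subseteq\Z/n$. Let $H$ be the subgroup generated by $D$, and put $M=|H|$ and $g=n/M$. The first result holds for every even $n$.

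\begin{proposition}\label{prop_packing}
If $H$ contains a packing of size at least $M/4$, then $d$ is equivalent to a CCK exponent, and $M=6$.
\end{proposition}
{\bf Proof. }Let $P$ be a packing of size $\lceil M/4\rceil$. A complex character $\chi$ of $H$ satisfies $1+\chi(A)+\chi(B)=0$ only if $\chi$ has order $3$ and $D$ is a transversal of the subgroup $3H$. There are two cases.

1) $|P|<M/3$. If $P'$ is a packing with $P'+D=P+D$, then $(1_P-1_{P'})*1_D=0$. So $1_P-1_{P'}$ has sum zero and is constant on the cosets of $3H$. Since $P$ contains no such coset, $P'=P$.

Let $j$ be the integer whose ones are the elements of $i+P$, $0\leq i<g$. Then $\wt(jd)=3\wt(j)<n$. If $j'd\equiv jd$, then $3\wt(j')\geq\wt(jd)$, with equality only if no carry occurs. In that case the ones of $j'$ form a packing with the same union, so $j'\equiv j$. But $\wt(jd)-\wt(j)=2g|P|\geq k$. This contradicts Lemma \ref{lem_test}.

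2) $|P|=M/3$. Then $M\in\{3,6,9\}$. Since $1_P*1_D=1$, some character annihilates $D$, so $D$ is a transversal of $3H$. Hence $2^{2g}+2^g+1$ divides $t$. If $M$ is odd, then $g$ is even. With $q=2^{g/2}$, the number $t$ then has the factor $q^2+q+1$ of $Q-1$ and the factor $q^2-q+1$ of $Q+1$. This contradicts Lemma \ref{lem_leander}. So $M=6$, and $D$ is a translate of $\{0,g,2g\}$.\done

\medskip
One infinite family of triples falls just short of the packing bound, and it has to be treated with carries.

\begin{lemma}\label{lem_013}
There is no sequence of bent exponents $d=1+2^u+2^{3u}$ in which $M\to\infty$.
\end{lemma}
{\bf Proof. }Suppose that there is one, and pass to a limit as in Section \ref{sec_bounded}. By Proposition \ref{prop_finite}, we have $M_0u\equiv c\pmod n$ for fixed integers $M_0\geq1$ and $c$. Here $c\neq0$, because $M\to\infty$. Hence $g$ divides $c$. Moreover, $2^u$ is a common root of $Y^3+Y+1$ and $Y^{M_0}-2^c$ modulo $t$. Their resultant is nonzero, because the roots of the first polynomial are algebraic units. So $g$ and $t$ are bounded.

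We first show that, for large $n$, the uniqueness assumption of Lemma \ref{lem_test} holds for every $j$ such that $jd\not\equiv0$ and $3\wt(j)-\wt(jd)=O(1)$. Let $j'd\equiv jd$ and $\wt(j')\leq\wt(j)$. Let $\sigma:\Z/n\to\{0,\pm1\}$ be the difference of the digit sequences of $j'$ and $j$. By (\ref{eq_carry}), both products involve only $O(1)$ carries, so $\|\sigma*1_D\|_1=O(1)$. The polynomial $1+Y+Y^3$ has no root on the unit circle, so its reciprocal has absolutely summable Fourier coefficients. Hence $\|\sigma\|_1=O(1)$, and the binary expansion of $j'-j$ modulo $N$ has $O(1)$ runs. On the other hand, $j'-j$ is a multiple of $N/t$. A nonzero multiple of $N/t$ has a nonconstant expansion of period at most $t$, and so it has at least $n/t$ runs. Therefore $j'\equiv j$.

It remains to construct such a $j$ with $\wt(jd)-\wt(j)=k$. We number the positions in each coset of $H$ by $\Z/M$, in steps of $u$. A one of $j$ at $p$ then occupies the cells $p$, $p+1$ and $p+3$. If a cell is occupied twice, it sends a carry to the next position of $\Z/n$. We arrange that all carries land in distinct empty cells. Then
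$$\wt(jd)-\wt(j)=2\wt(j)-(\mbox{number of carries}).$$
If $4\mid M$, the multiples of $4$ form a packing, contrary to Proposition \ref{prop_packing}. So $M\equiv\rho\pmod4$ with $\rho\in\{1,2,3\}$. For $\rho=2$, consider the sets
$$S_1=\{0,1\}\cup\{6,10,\ldots,M-4\},\qquad S_2=\{0,2\}\cup\{6,10,\ldots,M-4\}.$$
Each has $(M+2)/4$ elements and exactly one doubly occupied cell, so each contributes $M/2$. For $S_1$, the double cell is $1$, and the cells $8,12,\ldots,M-2$ are empty. For $S_2$, the double cell is $3$, and the cells $4,8,\ldots,M-2$ are empty. There are two cases.

1) $g=1$. Then $M=n$ and $\rho=2$. Let $\eta u\equiv1\pmod n$ with $0<\eta<n$. Then $\eta$ is odd, and a carry goes from cell $p$ to cell $p+\eta$. If $\eta\equiv1\pmod4$ and $\eta\neq n-1$, we use $S_2$. If $\eta\equiv3\pmod4$ and $\eta\neq3$, we use $S_1$.

If $\eta=n-1$, then $d$ is equivalent to $13$, so $t$ divides $13$. If $\eta=3$, then $d\equiv3+2^u$ and $2^{3u}\equiv2$, so $t$ divides $3^3+2=29$. The orders of $2$ modulo $13$ and $29$ are $12$ and $28$. As $4\nmid n$, we get $t=1$ in both situations, contrary to Lemma \ref{lem_leander}.

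2) $g\geq2$. Carries go from the coset $i+H$ to the coset $i+1+H$, and we may translate the pattern in each coset freely. Split $\Z/M$ into $\rho$ blocks of length $9$, followed by blocks of length $4$. Put a one at the start of every block of length $4$. In a coset of type I, put ones at $0,1,5$ in every block of length $9$. Then cell $1$ of the block is double and cell $7$ is empty. In a coset of type II, put ones at $0,4$ in every block of length $9$. Then no cell is double and cell $2$ is empty.

Give the cosets $0,1,2,\ldots$ the types I, II, I, II, $\ldots$. Translate each pattern of type II so that the carries from the preceding coset land in its cells $2$. Each pair of cosets contributes $5\rho+4\rho+(M-9\rho)=M$. This finishes the construction if $g$ is even. If $g$ is odd, then $M$ is even and $\rho=2$. In the last coset we then use $S_2$, translated so that its carry lands in an empty cell $7$ of the first coset.

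Whenever a pattern was constructed, the total is $gM/2=k$, and some cell remains empty, so $jd\not\equiv0$. This contradicts Lemma \ref{lem_test}.\done

\begin{theorem}\label{thm_cubic}
There is a constant $n_0$ with the following property. If $n\geq n_0$ and $Tr_1^n(\alpha x^d)$ is a cubic bent function over $\F_{2^n}$, then $d$ is equivalent to $(2^r+1)^2$ with $n=4r$ and $r$ odd, or to $2^{2r}+2^r+1$ with $n=6r$.
\end{theorem}
{\bf Proof. }Suppose that there is a sequence of counterexamples with $n\to\infty$, and pass to a limit as in Section \ref{sec_bounded}. Let $\Gamma_0$ be the subgroup of $\Gamma$ generated by $\mathcal D$, so that $H=\iota(\Gamma_0)$. By Lemma \ref{lem_antipodal}, no difference of $D$ has order $2$. By Proposition \ref{prop_packing}, $H$ has no packing of size at least $M/4$. There are two cases.

1) $\Gamma_0$ is finite. Then $\Gamma_0\cong H$ for large $n$, and $\Gamma_0$ embeds in $\Lambda$. If a character of $H$ annihilated $D$, then $3H$ would be a packing of size $M/3$. So $\delta$ is invertible in $\Q[\Gamma_0]$, and $\mathcal A=0$. By Lemma \ref{lem_finite}, $\Gamma_0$ has a covering of size less than $M/2$. Using it in each coset of $\Gamma_0$ in the finite group $\Lambda$, we contradict Proposition \ref{prop_main}.

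2) $\Gamma_0$ is infinite. Then $M\to\infty$. By Lemma \ref{lem_infinite}, there are three subcases.

(1) $\Gamma_0$ has a character whose arcs are all longer than $1/4$. View the character groups of $H$ and $\Gamma_0$ as subgroups of $(\R/\Z)^2$, through their values at the two generators. A fixed relation holds in $H$ for large $n$ exactly when it holds in $\Gamma_0$. By Weyl's criterion, the characters of $H$ become equidistributed among those of $\Gamma_0$. So, for large $n$, some character of $H$ has all arcs longer than $1/4$. It gives a packing of size more than $M/4$, which is a contradiction.

(2) Some difference, say $A$, has order $4$. Then $B$ generates $H/\langle A\rangle$, which has order $l=M/4\geq3$. Put $p_0=0$ and $p_{i+1}=p_i+B+s_iA$ with $s_i\in\{1,2\}$. The sum $s_0+\cdots+s_{l-1}$ can take any value modulo $4$, so we can arrange $p_l=0$. The translate $p_i+D$ has two points in the coset $iB+\langle A\rangle$ and one point in the next coset. The latter point is $p_{i+1}-s_iA$, which differs from $p_{i+1}$ and $p_{i+1}+A$. Thus $\{p_0,\ldots,p_{l-1}\}$ is a packing of size $M/4$, which is a contradiction.

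(3) $D$ is a translate of $\{0,u,3u\}$. This is excluded by Lemma \ref{lem_013}.\done

\begin{remark}
The coefficients $\alpha$ for the two exponents in Theorem \ref{thm_cubic} are treated in \cite{CCK08,CK08,Leander06}.
\end{remark}

%===========================================================================
\section{Conclusion}\label{sec_con}

We have shown that, in each fixed degree greater than two, the number of inequivalent bent exponents over $\F_{2^n}$ is bounded independently of $n$. In degree three and for large $n$, the only bent exponents are those of Leander and of Canteaut, Charpin and Kyureghyan. For each higher degree, Theorem \ref{thm_bounded} reduces the classification to finitely many families, each depending on the single parameter $n$. Deciding these families, making $n_0$ explicit, and treating exponents of unbounded weight remain open.

%===========================================================================
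\end{document}
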